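\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\HH{{\mathbb H}}
\def\O{\Omega}
\def\po{{\partial\Omega}}
\def\p{\partial}
\def\na{\nabla}
\def\ve{\varepsilon}
\def\va{\varphi}
\def\la{\lambda}
\def\im{\imath}
\def\bx{{\mathbf x}}
\def\Ot{\widetilde O}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\def\dist{\operatorname{dist}}

\title{Existence of critical points with semi-stiff boundary conditions for every $\ve$ and all degrees in smooth planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

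\begin{document}
\maketitle

\begin{abstract}
Consider the Ginzburg-Landau energy $E_\ve$ in a smooth bounded planar domain, simply connected or not, among complex maps with modulus one and prescribed degree on each boundary component. We prove that $E_\ve$ has infinitely many critical points for every $\ve>0$ and every choice of the degrees. No symmetry, nondegeneracy or genericity is assumed. More precisely, for each large integer $N$ having the parity of the total degree, exponentially many critical points have energy just above $\pi N$. They are obtained by gluing, along the boundary, chains of exponentially small bubbles with alternating orientations.
\end{abstract}

\section{Introduction}

Consider a smooth bounded domain $\O\subset\R^2\simeq\C$, and let $\Gamma_1,\ldots,\Gamma_q$ be the components of its oriented boundary. An $H^1$ map whose trace has modulus one has a degree on each $\Gamma_i$ \cite[Appendix]{bgp}. Given $d=(d_1,\ldots,d_q)\in\Z^q$, set
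\[
\mathcal E_d=\{u\in H^1(\O;\C);\ |u|=1\text{ on }\po,\ \deg(u,\Gamma_i)=d_i\text{ for every }i\}.
\]
We look for critical points in $\mathcal E_d$ of
\[
E_\ve(u)=\frac12\int_\O|\na u|^2+\frac1{4\ve^2}\int_\O(1-|u|^2)^2,
\]
that is, for solutions $u\in\mathcal E_d$ of the semi-stiff problem
\begin{equation}\label{GL}
-\Delta u=\frac1{\ve^2}(1-|u|^2)u\ \text{ in }\O,\qquad |u|=1\ \text{ and }\ u\wedge\p_\nu u=0\ \text{ on }\po .
\end{equation}

The classes $\mathcal E_d$ are not weakly closed, since a unit of degree may escape through a boundary bubble of energy $\pi$. Thus minimizers need not exist \cite{bm}, \cite{bgr}, and in a simply connected domain they never do when $d\ne0$. Other critical points have been found in perturbative regimes. In multiply connected domains and for {\it small} $\ve$, Berlyand and Rybalko \cite{br} and Dos Santos \cite{ds} constructed local minimizers of all degrees. Dos Santos \cite[Section 1]{ds} asked whether \eqref{GL} has solutions of a given degree in an arbitrary simply connected domain. Berlyand, Mironescu, Rybalko and Sandier \cite{bmrs} obtained a minimax solution when $d=1$ and $\ve$ is {\it large}. Lamy and Mironescu \cite{lm}, whose paper is our starting point, obtained solutions for {\it small} $\ve$ under nondegeneracy assumptions on $\O$, and proved that these assumptions are generic when $d=1$. See \cite{mmr} for a recent account and for an analogue in higher dimensions.

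Here we settle the existence problem for {\it every} $\ve$, in every smooth domain and for all degrees. The equation then contains no small parameter, and we create one by using many vortices. Let us describe the mechanism informally, with $\ve=1$. A holomorphic or antiholomorphic bubble of size $\la$ at the boundary has energy close to $\pi+8\pi\la^2\log(1/\la)$. Two bubbles of opposite orientations, at a small distance $h\gg\la$, lower the energy by about $32\pi\la^2/h^2$. In an alternating chain with spacing $h$, the energy per bubble is therefore close to
\[
\pi+8\pi\la^2\Big(\log\frac1\la-\frac{\pi^2}{2h^2}\Big).
\]
This function has a critical point with $\log(1/\la)\approx\pi^2/(2h^2)$. For small $h$ the bubbles are thus far smaller than their mutual distances, and one may hope to glue them.

Two difficulties remain. First, a closed alternating chain has degree zero. In order to reach other degrees, we replace some bubbles by Blaschke products of degree two. These have a shape parameter, for which the potential energy selects a value in the interior of the moduli space; this comes down to the inequality $\log2>2/3$. Second, the domain has no symmetry, so that all sizes and positions have to be adjusted at once. This is possible because the uniform chain is nondegenerate, with bounds independent of its length.

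Our main result is the following.

\begin{theorem}\label{main}
Let $\O\subset\R^2$ be a smooth bounded domain, $\ve>0$ and $d\in\Z^q$. Then $E_\ve$ has infinitely many critical points in $\mathcal E_d$.

More precisely, there exist $c>0$ and $N_0$ with the following property. For every integer $N\ge N_0$ such that $N\equiv d_1+\cdots+d_q\pmod2$, problem \eqref{GL} has at least $e^{cN}$ solutions $u\in\mathcal E_d\cap C^\infty(\overline\O)$, distinct modulo multiplication by constants, such that
\[
\pi N<E_\ve(u)<\pi N+e^{-cN^2}.
\]
\end{theorem}

These solutions are created by the potential, however weak it is. Indeed, in a simply connected domain all the critical points in $\mathcal E_d$ of the Dirichlet integral alone have energy $\pi|d|$ \cite{bmrs}.

Several ingredients of the proof come from earlier work. Boundary bubbles and the cost of inserting them were studied in \cite{br}, \cite{ds}, \cite{bmrs}, \cite{rs}, and their nondegeneracy in \cite{swz}, \cite{ls}, \cite{dsw}. The use of the number of bumps as the large parameter is borrowed from Wei and Yan \cite{wy} and, in the absence of symmetry, from del Pino, Wei and Yao \cite{dwy}, who deal with Schr\"odinger equations. A similar logarithmic balance produces exponentially small necks in the doubling construction of Kapouleas and Yang \cite{ky}.

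Section \ref{sbub} describes the bubbles. In Sections \ref{schain} and \ref{sen} we assemble them into chains and compute the energy of a chain. Sections \ref{slin} and \ref{sred} reduce \eqref{GL} to a finite dimensional problem. We study the uniform chain in Section \ref{sunif} and prove Theorem \ref{main} in Section \ref{sex}. Two auxiliary lemmas are proved in the Appendix.

\subsection*{Notation}
\begin{enumerate}
\item After dilating $\O$, we assume that $\ve=1$. We write $E=E_1$ and $\mathcal N(u)=\Delta u+(1-|u|^2)u$. The length of $\Gamma_i$ is $\ell_i$.
\item For $a,b\in\C$, $a\cdot b=\Re(\overline ab)$ and $a\wedge b=\Im(\overline ab)$. The outward normal is $\nu$.
\item $\D$ is the unit disc, $\HH=\{\zeta;\,\Re\zeta>0\}$ and $\HH_R=\{\zeta\in\HH;\,|\zeta|<R\}$.
\item $L=-\Delta+2$, and $L^{-1}$ is its inverse in $\O$ with zero Dirichlet condition.
\item From Section \ref{schain} on, $n$ is a large integer. Constants may depend on $\O$ and on the order of the derivatives involved, but not on $n$, nor on the pattern and the configuration defined there. Both $A\lesssim B$ and $A=\Ot(B)$ mean that $|A|\le n^CB$.
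\end{enumerate}

\tableofcontents

\section{Bubbles and their renormalized potential energy}\label{sbub}

The {\it simple bubble} and the {\it double bubbles} are
\[
\beta_0(\zeta)=\frac{\zeta-1}{\zeta+1},\qquad
\beta_\omega(\zeta)=\frac{\zeta^2-\zeta+\omega}{\zeta^2+\zeta+\overline\omega},\quad\omega\in\mathcal O,
\]
where $\mathcal O$ is the open set of those $\omega\in\C$ for which both roots of $\zeta^2-\zeta+\omega$ lie in $\HH$. They are Blaschke products of $\HH$, of degree $k=1$ and $k=2$ respectively. All of them satisfy $\beta=1-2/\zeta+O(|\zeta|^{-2})$ at infinity. The function $m=1-|\beta|^2$ vanishes on $\p\HH$ and is smooth in $1/\zeta$ near infinity. Hence, locally uniformly in $\omega$,
\begin{equation}\label{m}
0\le m\le\frac{C\Re\zeta}{1+|\zeta|^2},\qquad
\big|m-4\Re(1/\zeta)\big|\le\frac{C\Re(1/\zeta)}{1+|\zeta|}\quad\text{in }\HH.
\end{equation}
We may thus define the renormalized potential energy $W(\beta)$ by
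\begin{equation}\label{W}
\frac1{8\pi}\int_{\HH_R}m^2=\log R+W(\beta)+O(1/R)\quad\text{as }R\to\infty.
\end{equation}
The function $\omega\mapsto W(\beta_\omega)$ is smooth, since the $\omega$-derivatives of $m^2$ are $O(|\zeta|^{-3})$ at infinity.

\begin{lemma}\label{shape}
There exists a nonempty compact surface $Z\subset\mathcal O$ with smooth boundary such that the outward normal derivative of $\omega\mapsto W(\beta_\omega)$ is negative on $\p Z$.
\end{lemma}

\begin{proof}
{\it Step 1.} We have $W(\beta_{1/4})>W(\beta_0)$.\\
Let $m_0=1-|\beta_0|^2=4\Re\zeta/|\zeta+1|^2$. Integrating first with respect to $\Im\zeta$, we find
\[
\int_\HH m_0^3=64\,\frac{3\pi}8\int_0^\infty\frac{t^3\,dt}{(1+t)^5}=6\pi,\qquad
\int_\HH m_0^4=256\,\frac{5\pi}{16}\int_0^\infty\frac{t^4\,dt}{(1+t)^7}=\frac{8\pi}3 .
\]
Since $\beta_{1/4}(\zeta)=\beta_0(2\zeta)^2$, we have
\[
\int_{\HH_R}(1-|\beta_{1/4}|^2)^2=\int_{\HH_{2R}}\Big(m_0^2-m_0^3+\frac14m_0^4\Big).
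\]
Therefore $W(\beta_{1/4})-W(\beta_0)=\log2-2/3>0$.

\smallskip\noindent
{\it Step 2.} For every $\delta>0$, the set $\{\omega\in\mathcal O;\,W(\beta_\omega)\ge W(\beta_0)+\delta\}$ is compact.\\
Write the zeros of $\beta_\omega$ as $\mu_1+\im t$ and $\mu_2-\im t$, with $\mu_1,\mu_2>0$ and $\mu_1+\mu_2=1$. Then $m\le m_1+m_2$, where
\[
m_1=\frac{4\mu_1\Re\zeta}{|\zeta-\im t+\mu_1|^2},\qquad m_2=\frac{4\mu_2\Re\zeta}{|\zeta+\im t+\mu_2|^2}.
\]
By translation and scaling, $\frac1{8\pi}\int_{\HH_R}m_r^2=\mu_r^2(\log(R/\mu_r)+W(\beta_0))+o(1)$ as $R\to\infty$. If $|\zeta|\ge4(1+|t|)$, then
\[
m_1m_2\le16\mu_1\mu_2\,(\Re(1/\zeta))^2\big(1+C(1+|t|)/|\zeta|\big).
\]
The rest of $\HH$ contributes at most $C\mu_1\mu_2$ to $\int m_1m_2$, because $|\zeta-\im t+\mu_1|+|\zeta+\im t+\mu_2|\ge\max(1,2|t|)$. Using $\mu_r^2\log(1/\mu_r)\le\mu_1\mu_2$ and $\mu_1^2+\mu_2^2=1-2\mu_1\mu_2$, we obtain, with an absolute constant $C$,
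\[
W(\beta_\omega)\le W(\beta_0)+\mu_1\mu_2\big(C-2\log(1+|t|)\big).
\]
Thus, on the set under consideration, $t$ is bounded and $\mu_1,\mu_2$ are bounded away from zero.

By Steps 1 and 2 and Sard's theorem, a suitable superlevel set has the required properties.
\end{proof}

We fix a compact neighborhood $Z'\subset\mathcal O$ of $Z$. From now on, a bubble is either $\beta_0$ or some $\beta_\omega$ with $\omega\in Z'$. We also fix a closed disc $\mathcal B\subset\HH$ and a function $0\le\kappa\in C_c^\infty(\mathcal B)$ equal to $1$ near the zeros of all the bubbles. If $\beta$ has degree $k$ and numerator $p$, set
\[
\Lambda_r(\phi)=\int_\HH\frac{\zeta^r}{p(\zeta)}\,\frac{\p\kappa}{\p\overline\zeta}\,\phi\quad(0\le r<k),\qquad
\Lambda_*(\phi)=\frac{\int_\HH\kappa\,\beta\wedge\phi}{\int_\HH\kappa|\beta|^2}.
\]
For holomorphic $\phi$, the number $-\Lambda_r(\phi)/\pi$ is the sum of the residues of $\zeta^r\phi/p$. Hence
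\begin{equation}\label{div}
\text{for holomorphic }\phi,\text{ all the }\Lambda_r(\phi)\text{ vanish if and only if $\phi/p$ is holomorphic.}
\end{equation}
The next lemma is the form we need of the nondegeneracy of Blaschke products \cite{swz}, \cite{ls}, \cite{dsw}.

\begin{lemma}\label{nondeg}
There exists $\delta\in(0,1)$ such that the following holds for every bubble $\beta$ and every $R\ge1/\delta$. If $\phi\in H^1(\HH_R;\C)$ and $\beta\cdot\phi=0$ on $I_R=(-\im R,\im R)$, then
\[
\int_{I_R}|\beta'||\phi|^2\le(1-\delta)\int_{\HH_R}|\na\phi|^2+\frac1\delta\Big(|\Lambda_*(\phi)|^2+\sum_r|\Lambda_r(\phi)|^2\Big).
\]
\end{lemma}

\begin{proof}
Otherwise, take counterexamples with $\delta\to0$, with convergent bubbles, and with left-hand side equal to $1$. Extend them to $\HH$ by inversion in the circle $|\zeta|=R$, which doubles the Dirichlet integral, and transport them conformally to $\D$. There, $|\beta'|\,ds$ has a smooth positive density. The sequence is thus bounded in $H^1(\D)$, and along a subsequence the traces converge in $L^2$. The weak limit $\phi$ satisfies $\beta\cdot\phi=0$ on $\p\D$ and is annihilated by $\Lambda_*$ and by the $\Lambda_r$. By lower semicontinuity on compact subsets of $\D$, we have $\int_\D|\na\phi|^2\le1=\int_{\p\D}|\beta'||\phi|^2$. Since $\phi/\beta$ is purely imaginary on $\p\D$,
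\[
\int_\D|\na\phi|^2-4\int_\D|\overline\p\phi|^2=\int_{\p\D}\phi\wedge\p_\tau\phi=\int_{\p\D}|\beta'||\phi|^2=1 .
\]
Hence $\phi$ is holomorphic. By \eqref{div}, so is $\phi/\beta$, which is therefore an imaginary constant. Finally, $\Lambda_*(\phi)=0$ gives $\phi=0$, a contradiction.
\end{proof}

\section{Chains of bubbles}\label{schain}

Let $n_i=\lceil n\ell_i\rceil$ and $J_i=\Z/2n_i\Z$. The elements of the disjoint union of the $J_i$ are called {\it sites}. We set $e_j=(-1)^j$, and we write $f^{[j]}=f$ if $j$ is even, $f^{[j]}=\overline f$ if $j$ is odd. A {\it pattern} is a choice of $k_j\in\{1,2\}$ at each site. We fix a pattern and set $N=\sum_jk_j$.

A {\it configuration} $\bx$ assigns to each $j\in J_i$ a point $x_j\in\Gamma_i$, a size $\la_j>0$ and a bubble $\beta_j$ of degree $k_j$. The site $j$ carries $2k_j$ real coordinates: the arclength parameter $s_j$ of $x_j$, the number $\log\la_j$ and, if $k_j=2$, the shape $\omega_j$. Let $\la=\max\la_j$. We call $\bx$ {\it admissible} if the $\omega_j$ are interior to $Z'$ and
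\begin{equation}\label{adm}
|x_j-x_l|>\frac1{4n}\ \ (j\ne l),\qquad\la_j>\frac\la{C_0},\qquad n^2<\log\frac1\la<30n^2 .
\end{equation}
The constant $C_0$ depends only on $\O$ and is fixed in Section \ref{sex}. We consider only admissible configurations. Note that $\log(1/\la)\lesssim1$, and that any positive power of $\la$ is smaller than any power of $1/n$.

Let $\O_i\supset\O$ be the component of $(\C\cup\{\infty\})\setminus\Gamma_i$ containing $\O$, and let $z=z_i:\O_i\to\D$ be a conformal representation; it is smooth up to the boundary. For $x\in\Gamma_i$, define
\[
H_x(y)=|z'(x)|\,\frac{z(x)+z(y)}{z(x)-z(y)}=P_x(y)+\im P^*_x(y),\qquad y\in\O_i .
\]
Thus $P_x$ is a Poisson kernel, and $\int_{\Gamma_i}P_x(y)\,dx=2\pi$. For $j\in J_i$, the map $\zeta_j=1/(\la_jH_{x_j})$ is conformal from $\O_i$ onto $\HH$. We set
\[
b_j=\beta_j\circ\zeta_j,\qquad V_i=\prod_{j\in J_i}b_j^{[j]},\qquad U=1+\sum_i\chi_i(V_i-1).
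\]
Here $\chi_i\in C^\infty(\overline\O;[0,1])$ equals $1$ near $\Gamma_i$, and the $\chi_i$ are supported in fixed thin disjoint collars. We write $\chi$ for $\chi_i$ in front of an object attached to $\Gamma_i$. We also fix $0\le\kappa_\circ\in C_c^\infty(\O)$, of integral one, supported away from the collars.

Let $\rho_j(y)=\la+|y-x_j|$, $\rho=\min_j\rho_j$ and $m_j=1-|b_j|^2$. We have $\int_\O\rho^{-2}\lesssim1$ and, by \eqref{m},
\begin{equation}\label{bj}
|\na^r(b_j-1)|\le\frac{C\la}{\rho_j^{1+r}},\qquad
m_j\le\frac{C\la\dist(\cdot,\Gamma_i)}{\rho_j^2},\qquad
|m_j-4\la_jP_{x_j}|\le\frac{C\la^2P_{x_j}}{\rho_j}.
\end{equation}
Let $D_j=\{|H_{x_j}|>100n\}$. This is nearly a half-disc of radius $1/(50n)$, and $\zeta_j(D_j)=\HH_R$ with $R=1/(100n\la_j)$. Choose cutoff functions $\kappa_j$ equal to $1$ on $D_j$, supported in $\{|y-x_j|<1/(10n)\}$, with $|\na^r\kappa_j|\le Cn^r$. By \eqref{bj},
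\begin{equation}\label{fact}
\begin{aligned}
&U=R_j\,b_j^{[j]}\ \text{ in }D_j,\quad\text{with }R_j-1=\Ot(\la)\text{ in }C^2\text{ and }|R_j|=1\text{ on }\po,\\
&U-1=\Ot(\la)\ \text{ in }C^2\text{ outside }\textstyle\bigcup_jD_j .
\end{aligned}
\end{equation}
In particular, $|\na^rU|\le C\rho^{-r}$ for $r\le2$, and $|\na U|\lesssim\la\rho^{-2}$. The map $U$ satisfies the semi-stiff boundary conditions exactly:
\begin{equation}\label{sigma}
|U|=1\ \text{ and }\ \p_\nu U=\sigma U\ \text{ on }\Gamma_i,\qquad\text{where }\sigma=\sum_{j\in J_i}|b_j'|\le C/\rho .
\end{equation}

Write $V_i=B_+\overline{B_-}$, where $B_+$ and $B_-$ are the products of the $b_j$ over the even and the odd sites of $J_i$. Then $\Delta V_i=4B_+'\overline{B_-'}=\Ot(\la^2\rho^{-2})$ in $\O$. Where $\chi_i\neq1$, we have
\begin{equation}\label{far}
V_i-1=-2\sum_{j\in J_i}\la_jH_{x_j}^{[j]}+\Ot(\la^2)\quad\text{in }C^1\text{ (in the coordinate $z$)}.
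\end{equation}
Moreover, $m_jm_l\lesssim\la^2$ for distinct $j,l\in J_i$, by \eqref{bj}. It follows that
\begin{gather}
\label{mod}1-|U|^2=\sum_j\chi m_j+\Ot(\la^2)=\Ot(\la/\rho),\\
\label{lap}\Delta U=-2\sum_j\la_j\Delta\big(\chi H_{x_j}^{[j]}\big)+\Ot(\la^2\rho^{-2})=\Ot(\la\rho^{-2}).
\end{gather}
The functions $\Delta(\chi H_x)$ are supported in the support of $\na\chi$ and depend smoothly on $x$. Hence
\begin{equation}\label{NU}
\mathcal N(U)=Uf+\Ot(\la^2\rho^{-2}),\qquad f:=\sum_j\Big(\chi m_j-2\la_j\Delta\big(\chi H_{x_j}^{[j]}\big)\Big)=\Ot(\la/\rho).
\end{equation}
The term $Uf$ will be cancelled by the corrector $\va=\xi+\im\eta$, where
\begin{equation}\label{corr}
\xi=L^{-1}\Re f,\qquad-\Delta\eta=\Im f\ \text{ in }\O,\quad\p_\nu\eta=0\ \text{ on }\po,\quad\int_\O\kappa_\circ\eta=0 .
\end{equation}
The Neumann problem is solvable. Indeed, $\int_\O\Delta(\chi P_x^*)$ is the flux of $P_x^*$ through a closed curve near $\Gamma_i$, and this flux vanishes because $P_x$ is single-valued. We have
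\begin{equation}\label{corrH2}
\|\va\|_{H^2}\le C\|f\|_{L^2}\lesssim\la .
\end{equation}

\section{An explicit formula for the energy}\label{sen}

Set $K_i(s)=\sum_{r\in\Z}(s+r\ell_i)^{-2}=(\pi/\ell_i)^2/\sin^2(\pi s/\ell_i)$.

\begin{proposition}\label{energy}
We have $E(U)-\frac12\int_\O f\cdot\va=\pi N+8\pi F_0(\bx)+\Ot(\la^3)$, where
\begin{equation}\label{F0}
\begin{aligned}
F_0={}&\sum_j\la_j^2\Big(\log\frac1{\la_j}+W(\beta_j)+A(x_j)\Big)
-4\sum_i\sum_{\substack{j,l\in J_i\\ j\text{ even},\ l\text{ odd}}}\la_j\la_lK_i(s_j-s_l)\\
&+\sum_{j\ne l}\la_j\la_l\big(S(x_j,x_l)+e_je_lS^*(x_j,x_l)\big).
\end{aligned}
\end{equation}
The function $A$ and the symmetric kernels $S$, $S^*$ depend only on $\O$ and on the fixed choices of $z_i$, $\chi_i$. They have the following properties.\\
(i) $A$ is of class $C^{1,1/2}$ and $S^*$ is smooth. The kernel $S$ is the sum of a $C^{1,1/2}$ kernel and of a kernel $S_1$ such that
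\begin{equation}\label{S1}
|S_1(x,x')|\le C\big(1+\big|\log|x-x'|\big|\big),\qquad|\na^rS_1(x,x')|\le C|x-x'|^{-r},\quad r=1,2 .
\end{equation}
(ii) If $i\ne i'$, then $\int_{\Gamma_i}\int_{\Gamma_{i'}}S<0$.
\end{proposition}

\begin{proof}
Call {\it regular} an expression $\sum_{j,l}\la_j\la_l(S'+e_je_lS'')(x_j,x_l)$ with fixed smooth symmetric kernels $S'$, $S''$, where $S'=0$ on $\Gamma_i\times\Gamma_{i'}$ for $i\ne i'$.

\smallskip\noindent
{\it Step 1.} The Dirichlet integral.\\
By \eqref{far}, $\frac12\int_\O|\na U|^2$ differs from $\sum_i\frac12\int_{\O_i}|\na V_i|^2$ by a regular expression and $\Ot(\la^3)$. We compute the latter integrals in the coordinate $z$. Since $\int_\D|B_\pm'|^2=\pi\deg B_\pm$,
\[
\frac12\int_\D|\na V_i|^2=\pi\sum_{j\in J_i}k_j-\int_\D|B_+'|^2(1-|B_-|^2)-\int_\D|B_-'|^2(1-|B_+|^2).
\]
Consider the first integral on the right. The complement of the $D_j$ with $j$ even contributes $\Ot(\la^3)$, because $|B_+'|\lesssim\la$ there and $\int(1-|B_-|^2)\lesssim\la$. If $j$ is even, then \eqref{bj} gives, in $D_j$,
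\begin{gather*}
|B_+'|^2=|b_j'|^2+\Ot(\la^2\rho^{-3}),\\
1-|B_-|^2=(1-|z|^2)\Big(\sum_{l\text{ odd}}\frac{4\la_l|z'(x_l)|}{|z(x_j)-z(x_l)|^2}+\Ot(\la\rho)\Big).
\end{gather*}
The error terms in the product are $\Ot(\la^3\rho^{-2})$. Since $-\Delta m_j=4|b_j'|^2$, Green's formula and \eqref{bj} yield
\[
\int_\D|b_j'|^2(1-|z|^2)=\int_\D m_j=4\pi\la_j|z'(x_j)|+\Ot(\la^2),
\]
and the part of the left-hand side outside $D_j$ is $\Ot(\la^2)$. Exchanging $B_+$ and $B_-$, we conclude that
\[
\frac12\int_\D|\na V_i|^2=\pi\sum_{j\in J_i}k_j-32\pi\sum_{j\text{ even},\ l\text{ odd}}\la_j\la_l\frac{|z'(x_j)||z'(x_l)|}{|z(x_j)-z(x_l)|^2}+\Ot(\la^3).
\]
The last fraction differs from $K_i(s_j-s_l)$ by the smooth kernel
\[
\frac{\p^2}{\p s_j\p s_l}\log\frac{|z(x_j)-z(x_l)|}{|\sin(\pi(s_j-s_l)/\ell_i)|}.
\]
As opposite parities are detected by the factor $(1-e_je_l)/2$, this difference contributes a regular expression.

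\smallskip\noindent
{\it Step 2.} The potential.\\
By \eqref{mod}, $\frac14\int(1-|U|^2)^2=\frac14\sum_{j,l}\int(\chi m_j)(\chi m_l)+\Ot(\la^3)$. By \eqref{bj}, a term with $j\ne l$ equals $8\pi\la_j\la_lS_1(x_j,x_l)+\Ot(\la^3)$, where
\begin{equation}\label{defS1}
S_1(x,x')=\frac1{2\pi}\int_\O(\chi P_x)(\chi P_{x'}).
\end{equation}
For the diagonal terms, use the coordinate $\zeta=1/H_x(y)$ and write $\chi^2\,dy=(4\cdot\mathbf 1_{\HH_1}+\varpi_x(\zeta))\,d\zeta$, where $dy$ and $d\zeta$ denote area. Since $|\zeta'(x)|=1/2$, the function $\varpi_x$ and its $x$-derivatives are $O(\min(|\zeta|,|\zeta|^{-4}))$. By \eqref{m},
\[
\big|m(\zeta/\la_j)^2-16\la_j^2(\Re(1/\zeta))^2\big|\le\frac{C\la^3}{|\zeta|^2(\la+|\zeta|)} .
\]
Together with \eqref{W}, this gives
\[
\frac14\int_\O\chi^2m_j^2=8\pi\la_j^2\Big(\log\frac1{\la_j}+W(\beta_j)\Big)+4\la_j^2\int_\HH\varpi_{x_j}(\Re(1/\zeta))^2+\Ot(\la^3).
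\]
The last integral is a smooth function of $x_j$.

\smallskip\noindent
{\it Step 3.} The corrector.\\
Since $\Im f=-2\sum\la_je_j\Delta(\chi P^*_{x_j})$, the expression $\int\eta\Im f$ is regular. Set $g_x=L(\chi P_x)$ in $\O$. The functions $\Re f$ and $2\sum\la_jg_{x_j}$ are $\Ot(\la)$ in $L^{4/3}$, and by \eqref{bj} their difference is $\Ot(\la^2)$ in $L^1$. As $L^{-1}$ is symmetric and maps $L^{4/3}$ into $L^\infty$, we obtain
\begin{equation}\label{defS2}
-\frac12\int_\O\xi\Re f=8\pi\sum_{j,l}\la_j\la_lS_2(x_j,x_l)+\Ot(\la^3),\qquad S_2(x,x')=-\frac1{4\pi}\int_\O g_x\,L^{-1}g_{x'} .
\end{equation}

\smallskip\noindent
{\it Step 4.} Conclusion.\\
Collecting the terms, and placing the remaining diagonal ones in $A$, we obtain \eqref{F0}. Property {\it (i)} follows from Lemma \ref{kernels}. If $i\ne i'$, then $S=S_2$ on $\Gamma_i\times\Gamma_{i'}$. We have $\int_{\Gamma_i}g_x\,dx=2\pi L\chi_i$ and $L^{-1}L\chi_{i'}=\chi_{i'}-h$, where $Lh=0$ in $\O$ and $h=\chi_{i'}$ on $\po$. By Green's formula and Hopf's lemma,
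\[
\int_{\Gamma_i}\int_{\Gamma_{i'}}S=\pi\int_\O h\,L\chi_i=\pi\int_{\Gamma_i}\p_\nu h<0 .\qedhere
\]
\end{proof}

\section{The linearized problem is invertible}\label{slin}

We use the norms
\begin{gather*}
\|\psi\|_1=\|\psi/\rho\|_{L^2}+\|\na\psi\|_{L^2},\qquad\|\psi\|_2=\|\psi\|_1+\|\rho\na^2\psi\|_{L^2},\\
\|h\|_*=\|h\|_{L^2}+\|\rho\na h\|_{L^2}.
\end{gather*}
For a function on $\po$, the symbols $\|\cdot\|_2$ and $\|\cdot\|_*$ denote the infimum over its extensions to $\O$. Since $\rho$ is $1$-Lipschitz, $\overline\O$ is covered with bounded overlap by discs of center $y$ and radius comparable to $\rho(y)$. Rescaling the usual Sobolev inequalities on these discs gives
\begin{equation}\label{alg}
\|\psi\|_{L^\infty}\le C\|\psi\|_2,\qquad\|\psi\phi\|_2\le C\|\psi\|_2\|\phi\|_2,\qquad\|\psi h\|_*\le C\|\psi\|_2\|h\|_* .
\end{equation}
We also have
\begin{equation}\label{hardy}
\int_\po\frac{|\psi|^2}\rho\le C\|\psi\|_1^2,\qquad\int_\po|h\psi|\le C\|h\|_*\|\psi\|_1,\qquad\|\psi\|_1\lesssim\|\psi\|_{H^1}.
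\end{equation}
The first two estimates come from the trace embedding $W^{1,1}(\O)\to L^1(\po)$. For the third, take $t=n^2$. H\"older's inequality gives
\[
\int|\psi|^2\rho^{-2}\le\|\psi\|_{L^{2t}}^2\,\la^{-2/t}\Big(\int\rho^{-2}\Big)^{1-1/t},
\]
and we conclude by \eqref{adm} and $\|\psi\|_{L^{2t}}\le Ct\|\psi\|_{H^1}$. In particular, $\|U\|_2\lesssim1$, and \eqref{corrH2} yields
\begin{equation}\label{corr2}
\|\va\|_2+\|\na\va/\rho\|_{L^2}\lesssim\la .
\end{equation}

We next introduce constraints. Set
\[
\Lambda_{j,r}(\psi)=\Lambda_r\big(\psi^{[j]}\circ\zeta_j^{-1}\big)\quad(0\le r<k_j),\qquad\Lambda_\circ(\psi)=\int_\O\kappa_\circ\Im\psi,
\]
where $\Lambda_r$ is associated with $\beta_j$. Taking real and imaginary parts, we collect these quantities in a vector
\[
\Lambda(\psi)=\Big(\int_\O Y_\alpha\cdot\psi\Big)_\alpha\in\R^{2N+1}.
\]
The functions $Y_\alpha$ attached to the site $j$ are $O(\la^{-2})$ and are supported in the {\it core} $\zeta_j^{-1}(\mathcal B)$, whose diameter and distance to $\po$ are comparable to $\la$. By \eqref{div}, they are linearly independent. By compactness of $Z'$, there are $Y^\alpha\in C_c^\infty(\O;\C)$ such that $\int Y_\alpha\cdot Y^{\alpha'}=\delta_{\alpha\alpha'}$ and $\|Y^\alpha\|_2\le C$.

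Consider the space and the quadratic forms
\begin{gather*}
\mathcal T=\{\psi\in H^1(\O;\C);\ U\cdot\psi=0\text{ on }\po,\ \Lambda(\psi)=0\},\\
Q_0(\psi)=\int_\O|\na\psi|^2-\int_\po\sigma|\psi|^2,\qquad
Q(\psi)=Q_0(\psi)+\int_\O\big(2(U\cdot\psi)^2-(1-|U|^2)|\psi|^2\big).
\end{gather*}

\begin{lemma}\label{coerc}
We have $Q(\psi)\ge n^{-C}\|\psi\|_1^2$ for every $\psi\in\mathcal T$.
\end{lemma}

\begin{proof}
Assume that $\|\psi\|_1=1$. We first remove the phase rotation of each bubble. Set
\[
t_j=e_j\Lambda_*\big((\psi/R_j)^{[j]}\circ\zeta_j^{-1}\big),\quad\vartheta=\sum_jt_j\kappa_j,\quad\psi_1=\psi-\im\vartheta U,\quad\psi_2=\psi_1+\im\vartheta .
\]
Then $|t_j|\le C$, $\|\psi_1\|_1\lesssim1$, and $\na\psi_1=\na\psi_2$ in $D_j$. The map $\phi=(\psi_1/R_j)^{[j]}\circ\zeta_j^{-1}$ satisfies $\beta_j\cdot\phi=0$ on the imaginary axis and $\Lambda_*(\phi)=0$. By \eqref{fact} and $\Lambda_r(\beta_j)=0$, it also satisfies $\Lambda_r(\phi)=\Ot(\la)$. On $\po$, we have $\sigma=|b_j'|+\Ot(\la)$ in $\overline{D_j}$, and $\sigma=\Ot(\la)$ outside these sets. Lemma \ref{nondeg}, summed over $j$, thus gives
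\begin{equation}\label{c1}
\int_\po\sigma|\psi_1|^2\le(1-\delta)\int_\O|\na\psi_2|^2+\Ot(\la).
\end{equation}
For any $\phi\in H^1(\O;\C)$, an integration by parts using \eqref{sigma} shows that
\[
Q_0(\im\vartheta U,\phi)=\int_\O(\im U\na\vartheta)\cdot\na\phi-\int_\O\im(\vartheta\Delta U+\na\vartheta\cdot\na U)\cdot\phi .
\]
By \eqref{fact} and \eqref{lap}, and since $\na\vartheta=0$ in each $D_j$, this equals $\int\na(\im\vartheta)\cdot\na\phi+\Ot(\la)\|\phi\|_1$. Expanding $Q_0(\psi_1+\im\vartheta U)$, we find
\[
Q_0(\psi)=\int_\O|\na\psi_2|^2-\int_\po\sigma|\psi_1|^2+\Ot(\la)\ge\delta\int_\O|\na\psi_2|^2+\Ot(\la).
\]
On the support of $\kappa_\circ$ we have $U=1$ and $\psi_2=\psi$. Hence $\int\kappa_\circ\Im\psi_2=0$, while $\int(U\cdot\psi)^2$ controls $(\int\kappa_\circ\Re\psi_2)^2$. By \eqref{mod} and Poincar\'e's inequality,
\begin{equation}\label{c2}
Q(\psi)\ge c\|\psi_2\|_{H^1}^2+\Ot(\la).
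\end{equation}
Finally, $\int_{\po\cap\overline{D_j}}\sigma\ge1$, so that \eqref{c1} and \eqref{hardy} yield
\[
t_j^2\le\int_\po\sigma|\psi_2-\psi_1|^2\lesssim\|\psi_2\|_{H^1}^2+\la .
\]
Since $\psi=\psi_2+\im\vartheta(U-1)$, we obtain $1=\|\psi\|_1^2\lesssim\|\psi_2\|_{H^1}^2+\la$. We conclude via \eqref{c2}.
\end{proof}

For $u\in H^2(\O;\C)$ and $\mathbf c\in\R^{2N+1}$, define
\[
\mathcal P(u,\mathbf c)=\Big(\mathcal N(u)-\sum_\alpha c_\alpha Y_\alpha,\ (|u|^2-1)_{|\po},\ u\wedge\p_\nu u,\ \Lambda(u)\Big).
\]
It takes its values in $L^2(\O;\C)\times H^{3/2}(\po;\R)\times H^{1/2}(\po;\R)\times\R^{2N+1}$. We use the norms $\|u\|_2+|\mathbf c|$ on the source and $\|\rho h_1\|_{L^2}+\|h_2\|_2+\|h_3\|_*+|h_4|$ on the target. By \eqref{alg}, $\mathcal P$ is a cubic polynomial map whose coefficients have norm $\Ot(1)$.

\begin{proposition}\label{inv}
The differential $D\mathcal P(U,0)$ is invertible, and its inverse has norm $\Ot(1)$.
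\end{proposition}

\begin{proof}
Consider the equation $D\mathcal P(U,0)(\psi,\mathbf c)=(h_1,h_2,h_3,h_4)$. Subtracting from $\psi$ the product of $U/2$ with an extension of $h_2$, and then a combination of the $Y^\alpha$, we may assume that $h_2=0$ and $h_4=0$. The third component reads $U\wedge(\p_\nu\psi-\sigma\psi)=h_3$. The weak form of the problem is therefore: $\psi\in\mathcal T$ and
\[
Q(\psi,\phi)=\int_\po h_3\,U\wedge\phi-\int_\O\Big(h_1+\sum_\alpha c_\alpha Y_\alpha\Big)\cdot\phi
\]
for every $\phi\in H^1$ with $U\cdot\phi=0$ on $\po$. By Lemma \ref{coerc} and \eqref{hardy}, the test maps $\phi\in\mathcal T$ determine a unique $\psi$. The test maps $Y^\alpha$ then determine $\mathbf c$, and $\|\psi\|_1+|\mathbf c|\lesssim\|\rho h_1\|_{L^2}+\|h_3\|_*$. The equation gives the same bound for $\|\rho\Delta\psi\|_{L^2}$.

It remains to estimate $\rho\na^2\psi$. We have $|U|\ge1/2$ where $\dist(\cdot,\po)\le c\rho$, and $|\na^rU|\le C\rho^{-r}$. The real and imaginary parts of $\overline U\psi$ satisfy
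\[
U\cdot\psi=0,\qquad\p_\nu(U\wedge\psi)=h_3+2\sigma\,U\wedge\psi\quad\text{on }\po .
\]
On rescaled discs of radius a small multiple of $\rho$, apply the scalar $H^2$ estimates for the Dirichlet and Neumann problems to these two functions near $\po$, and the interior estimate to $\psi$ elsewhere. Summing, we obtain $\|\psi\|_2\le C(\|\rho\Delta\psi\|_{L^2}+\|h_3\|_*+\|\psi\|_1)$.
\end{proof}

\section{Reduction to a finite dimensional problem}\label{sred}

\begin{proposition}\label{red}
For large $n$ and admissible $\bx$, the map $\mathcal P$ has a unique zero $(u,\mathbf c)=(u_\bx,\mathbf c_\bx)$ within distance $\la^{1/2}$ of $(U,0)$. It depends smoothly on $\bx$, and $\|u-U\|_2\lesssim\la$. The function $F(\bx)=E(u_\bx)$ satisfies
\begin{equation}\label{C0}
F=\pi N+8\pi F_0+\Ot(\la^3).
\end{equation}
If $\bx$ is a critical point of $F$, then $u_\bx$ is a smooth solution of \eqref{GL}.
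\end{proposition}

\begin{proof}
{\it Step 1.} Construction of $u$.\\
Let $u_0=U(1+\va)$. We claim that $\mathcal P(u_0,0)$ has norm $\Ot(\la^2)$. By \eqref{mod}--\eqref{corr},
\[
\mathcal N(u_0)=\mathcal N(U)+U(\Delta\va-2\xi)+2\na U\na\va+\Ot(\la^2\rho^{-2})=2\na U\na\va+\Ot(\la^2\rho^{-2}),
\]
where $\na U\na\va=\p_1U\p_1\va+\p_2U\p_2\va$. Since $|\na U|\lesssim\la\rho^{-2}$, estimate \eqref{corr2} gives $\|\rho\,\mathcal N(u_0)\|_{L^2}\lesssim\la^2$. On $\po$ we have $|u_0|^2-1=\eta^2$ and $u_0\wedge\p_\nu u_0=-\eta\,\p_\nu\xi$; both have norm $\Ot(\la^2)$ by \eqref{alg}. On the $j$-th core, $u_0/b_j^{[j]}=R_j(1+\va)$ has a gradient of size $\Ot(\la^2)$ in $L^2$, by \eqref{fact} and \eqref{corr2}. As $\Lambda_{j,r}$ vanishes on the complex multiples of $b_j^{[j]}$, Poincar\'e's inequality in $\mathcal B$ gives $\Lambda_{j,r}(u_0)=\Ot(\la^2)$. Finally, $\Lambda_\circ(u_0)=0$. The claim is proved.

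By Proposition \ref{inv}, the map $\mathrm{Id}-D\mathcal P(U,0)^{-1}\mathcal P$ has Lipschitz constant $\Ot(\la^{1/2})$ on the ball of radius $\la^{1/2}$ about $(U,0)$. It sends this ball into itself, by the claim and since $\|u_0-U\|_2\lesssim\la$. Its fixed point satisfies
\begin{equation}\label{close}
\|u-u_0\|_2+|\mathbf c|\lesssim\la^2,\qquad\|D\mathcal P(u,\mathbf c)^{-1}\|\lesssim1 .
\end{equation}
Smooth dependence on $\bx$ follows from the implicit function theorem and uniqueness.

\smallskip\noindent
{\it Step 2.} Proof of \eqref{C0}.\\
Let $\psi=u-U$. The trapezoidal rule gives
\[
E(u)-E(U)=\tfrac12\big(DE(U)+DE(u)\big)\psi+O(\|\psi\|_{L^\infty}^3).
\]
On $\po$ we have $u\cdot\psi=-U\cdot\psi=|\psi|^2/2$ and $\p_\nu u=\sigma_uu$, with $\sigma_u=u\cdot\p_\nu u$. Therefore
\[
\big(DE(U)+DE(u)\big)\psi=-\int_\O\mathcal N(U)\cdot\psi-\mathbf c\cdot\Lambda(\psi)+\frac12\int_\po(\sigma_u-\sigma)|\psi|^2 .
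\]
The last two terms are $\Ot(\la^3)$, by \eqref{close} and because \eqref{hardy} gives $\|\sigma_u-\sigma\|_{L^1(\po)}\lesssim\la$. By \eqref{mod}, \eqref{NU} and \eqref{close}, the first term is $-\int f\cdot\va+\Ot(\la^3)$. We conclude via Proposition \ref{energy}.

\smallskip\noindent
{\it Step 3.} At a critical point of $F$, we have $\mathbf c=0$.\\
Since $\int_\O\mathcal N(u)\cdot\im u=\int_\po u\wedge\p_\nu u=0$, we have $\mathbf c\cdot\Lambda(\im u)=0$. But $\Lambda_{j,r}(\im u)=\pm\im\Lambda_{j,r}(u)=0$ and $\Lambda_\circ(\im u)\ne0$. Hence the multiplier of $\Lambda_\circ$ vanishes.

Fix a site $j$. Let a dot denote one of the $2k_j$ derivatives $\la_j\p/\p s_j$, $\la_j\p/\p\la_j$ and, if $k_j=2$, $\p/\p\Re\omega_j$, $\p/\p\Im\omega_j$. Since $u\cdot\dot u=0$ on $\po$ and $\Lambda(u)=0$,
\[
0=\dot F=-\mathbf c\cdot\Lambda(\dot u)=\mathbf c\cdot\dot\Lambda(u).
\]
Only the constraints attached to $j$ vary. We thus obtain a square linear system for the $2k_j$ multipliers of this site. On the core, $u=b_j^{[j]}+\Ot(\la)$, and the four derivatives act on $(\zeta_j,\omega_j)$ by
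\[
(\im/2+O(\la),0),\qquad(-\zeta_j,0),\qquad(0,1),\qquad(0,\im).
\]
In particular, $\dot\Lambda_{j,r}$ is bounded on $L^\infty$. Since $\Lambda_{j,r}(b_j^{[j]})$ vanishes identically,
\[
\dot\Lambda_{j,r}(u)=-\Lambda_r(\dot b_j\circ\zeta_j^{-1})+\Ot(\la).
\]
Let $p$ be the numerator of $\beta_j$. Up to $O(\la)$, and modulo multiples of $p$, the product of $\dot b_j\circ\zeta_j^{-1}$ with the denominator of $\beta_j$ is successively
\[
\im/2,\ \ -1\quad\text{if }k_j=1;\qquad\im(\zeta-1/2),\ \ 2\omega_j-\zeta,\ \ 1,\ \ \im\quad\text{if }k_j=2 .
\]
In both cases this is a real basis of the complex polynomials of degree less than $k_j$. By \eqref{div} and the compactness of $Z'$, the system is invertible for large $n$. Hence $\mathbf c=0$ and $u$ solves \eqref{GL}.

Near $\po$, the real and imaginary parts of $\log u\in H^2$ satisfy homogeneous Dirichlet and Neumann conditions respectively. The usual bootstrap then gives $u\in C^\infty(\overline\O)$.
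\end{proof}

The critical points of $F$ that we seek are saddles, so we need a $C^1$ version of \eqref{C0}. Call a configuration {\it interior} if it remains admissible when any one of its coordinates is changed by at most $n^{-2}$.

\begin{proposition}\label{C1}
At interior configurations, $\na F=8\pi\na F_0+\Ot(\la^{9/4})$.
\end{proposition}

\begin{proof}
{\it Step 1.} For each fixed $r$, the $r$-th derivative of $F$ with respect to one coordinate is $\Ot(1)$ at every admissible configuration.\\
Let $\bx(t)$ be obtained by adding $t$ to a coordinate of the site $j$. We use a frame which moves with the bubble. Write $z(x_j(t))=e^{\im\Theta(t)}z(x_j(0))$ with $\Theta(0)=0$. For small $t$, let $\Xi_t$ be the diffeomorphism of $\overline\O$ given by $z\mapsto ze^{\im\Theta(t)\kappa_j}$ near $x_j(0)$ and by the identity elsewhere. In $D_j$, the map $\zeta_j(t)\circ\Xi_t$ is the product of $\zeta_j(0)$ with a positive function of $t$ whose derivatives are bounded. Hence, at $t=0$, the $t$-derivatives of $Y_\alpha(t)\circ\Xi_t$ are $O(\la^{-2})$ and are supported in the core.

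Write the equation $\mathcal P(u_{\bx(t)},\mathbf c_{\bx(t)})=0$ in terms of $v_t=u_{\bx(t)}\circ\Xi_t$. The Laplacian, the normal derivative and the area element become those of the metric pulled back by $\Xi_t$, whose derivatives in $(t,y)$ are $\Ot(1)$. We obtain a cubic polynomial equation for $(v_t,\mathbf c_{\bx(t)})$, in the normed spaces associated with $\bx(0)$, and at $t=0$ the $t$-derivatives of its coefficients have norm $\Ot(1)$. Differentiating this equation repeatedly and using \eqref{close}, we find that $\|\p_t^rv_t\|_2\lesssim1$ at $t=0$. Since $F(\bx(t))$ is the energy of $v_t$ in the pulled back metric, Step 1 follows.

\smallskip\noindent
{\it Step 2.} Interpolation.\\
Assume now that $\bx(0)$ is interior, and set $\phi(t)=F(\bx(t))-\pi N$ and $\phi_0(t)=8\pi F_0(\bx(t))$ for $|t|\le n^{-2}$. By Proposition \ref{energy} {\it (i)}, $\phi_0$ is $\Ot(\la^2)$ in $C^{1,1/2}$. Thus $\phi=\Ot(\la^2)$, by \eqref{C0}. On an interval of length $h$ we have
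\[
\sup|\phi''|\le C\big(h^{-2}\sup|\phi|+h^{14}\sup|\phi^{(16)}|\big).
\]
With $h=\la^{1/8}$, this gives $\phi''=\Ot(\la^{7/4})$. We now compare $(\phi-\phi_0)'(0)$ with a difference quotient of step $h=\la^{1/2}$, and obtain
\[
|(\phi-\phi_0)'(0)|\lesssim h^{-1}\la^3+h\la^{7/4}+h^{1/2}\la^2\lesssim\la^{9/4}.\qedhere
\]
\end{proof}

\section{The uniform chain is nondegenerate}\label{sunif}

Let $\mathcal X_i$ be the space of pairs $X=(a,w)$ of real functions on $J_i$ with zero sum, viewed as periodic sequences. It carries the Euclidean norm
\[
|X|^2=\sum_{j\in J_i}\big(a_j^2+(w_{j+1}-w_j)^2\big).
\]
The sequences $a$ and $w$ will perturb the sizes and the positions of the bubbles. For $|X|\le1/2$, set $|a|^2=\sum_{j\in J_i}a_j^2$ and
\begin{equation}\label{Phi}
v_j=\frac{1+a_j}{\sqrt{1+|a|^2/(2n_i)}},\qquad
\Phi_i(X)=\frac2{\pi^2}\sum_{j\in J_i}\ \sum_{r\in\Z\text{ odd}}\frac{v_jv_{j+r}}{(r+w_{j+r}-w_j)^2}.
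\end{equation}
Note that $\sum_{j\in J_i}v_j^2=2n_i$.

\begin{proposition}\label{chain}
There is a symmetric operator $\mathcal H_i$ on $\mathcal X_i$ such that, with absolute constants,
\[
\Phi_i(X)=n_i+O(|X|^2),\qquad\na\Phi_i(X)=\mathcal H_iX+O(|X|^2),\qquad c|X|\le|\mathcal H_iX|\le C|X| .
\]
\end{proposition}

\begin{proof}
{\it Step 1.} Taylor expansion.\\
Let $w_{j,r}=(w_{j+r}-w_j)/r$. This is an average of $|r|$ increments of $w$, so that $\sum_jw_{j,r}=0$ and $\sum_jw_{j,r}^2\le|X|^2$. We have
\[
\Phi_i=n_i+\frac{\widehat\Phi-n_i-|a|^2/2}{1+|a|^2/(2n_i)},\qquad
\widehat\Phi=\frac2{\pi^2}\sum_{r\text{ odd}}\frac1{r^2}\sum_j\frac{(1+a_j)(1+a_{j+r})}{(1+w_{j,r})^2}.
\]
Since $\sum_{r\text{ odd}}r^{-2}=\pi^2/4$, we have $\widehat\Phi(0)=n_i$, and the zero sum conditions give $\na\widehat\Phi(0)=0$. The second and third differentials of each inner sum are bounded independently of $r$ and $n_i$, because the $\ell^2$ norm dominates the $\ell^3$ norm. The same bounds follow for $\Phi_i$. This proves the first two assertions, with
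\[
\langle\mathcal H_iX,X\rangle=\frac2{\pi^2}\sum_{r\text{ odd}}\frac1{r^2}\sum_j\Big(-(a_{j+r}-a_j)^2-4(a_j+a_{j+r})w_{j,r}+6w_{j,r}^2\Big).
\]

\smallskip\noindent
{\it Step 2.} Uniform invertibility.\\
Expand $a_j$ and $w_{j+1}-w_j$ in the Fourier modes $e^{\im jt}$, where $t\in(\pi/n_i)\Z\cap(-\pi,\pi]$ and $t\ne0$. On each mode, $\mathcal H_i$ acts by a Hermitian $2\times2$ matrix with entries $h_{11}$, $h_{12}$, $h_{22}$. For $|t|\le\pi$ we have
\[
\sum_{r\text{ odd}}\frac{1-\cos rt}{r^2}=\frac{\pi|t|}2,\qquad\sum_{r\text{ odd}}\frac{\sin rt}{r^3}=\frac{\pi t(\pi-|t|)}4 .
\]
With $\theta=|t|/\pi$, we find
\begin{gather*}
h_{11}=-2\theta,\qquad|h_{12}|=2(1-\theta)\frac{|t|}{|e^{\im t}-1|}\in[2(1-\theta),\pi],\\
h_{22}=\frac{12}{\pi^2}\sum_{r\text{ odd}}\frac1{r^2}\Big|\frac{e^{\im rt}-1}{r(e^{\im t}-1)}\Big|^2\in\Big[\frac{24}{\pi^2},3\Big].
\end{gather*}
The entries are bounded, and the determinant is at most $-4\theta-4(1-\theta)^2\le-3$.
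\end{proof}

\section{Existence of critical points}\label{sex}

Theorem \ref{main} will follow from the fact that every pattern is realized by a solution.

\begin{theorem}\label{pattern}
There exists $n_0$ such that, for every $n\ge n_0$ and every pattern $(k_j)$, there are an admissible configuration and a smooth solution $u$ of \eqref{GL} (with $\ve=1$) satisfying
\[
\|u-U\|_{L^\infty}\le e^{-n^2},\qquad\deg(u,\Gamma_i)=\sum_{j\in J_i}e_jk_j,\qquad E(u)=\pi\sum_jk_j+e^{-4\pi^2n^2+O(n)}.
\]
\end{theorem}

\begin{proof}
{\it Step 1.} Relative sizes on the different boundary components.\\
Set $\Pi_i=4\pi^2n_i/(n\ell_i^2)$. Then $\Pi_i\to4\pi^2/\ell_i$ and $\Pi_in_i=4\pi^2n+O(1)$. Consider the symmetric matrix
\[
M_{ii'}=(\Pi_in_i-4\pi^2n)\,\delta_{ii'}-\frac4{\sqrt{\ell_i\ell_{i'}}}\int_{\Gamma_i}\int_{\Gamma_{i'}}S .
\]
By Proposition \ref{energy} {\it (ii)}, as $n$ varies $M$ stays in a compact set of matrices with positive off-diagonal entries. By the Perron-Frobenius theorem, its largest eigenvalue is simple, with a uniform spectral gap, and has a unit eigenvector $\gamma^0$ whose entries are at least $2c_0$. Here $c_0>0$ depends neither on $n$ nor on $C_0$. Let
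\[
\mathcal G=\{\gamma\in\R^q;\ |\gamma|=1,\ |\gamma-\gamma^0|\le c_0\}.
\]
On $\p\mathcal G$, the outward derivative of $\langle M\gamma,\gamma\rangle$ along the sphere is at most $-c$. (When $q=1$, the set $\mathcal G$ is a point.)

\smallskip\noindent
{\it Step 2.} Choice of coordinates.\\
Split $\bigoplus_i\mathcal X_i=\mathcal X^+\oplus\mathcal X^-$ according to the sign of $\bigoplus_i\mathcal H_i$. Let $\mathcal K^\pm\subset\mathcal X^\pm$ be the closed balls of radius $n^{-1/4}$ about the origin, and let
\[
\mathcal K=\prod_i(\R/\ell_i\Z)\times\mathcal K^+\times\mathcal K^-\times\mathcal G\times\prod_{j;\,k_j=2}Z\times[1/2,2].
\]
Denote a point of $\mathcal K$ by $((\theta_i),X^+,X^-,\gamma,(\omega_j),\mu)$, and write $X^++X^-=X=(X_i)=(a,w)$. With $v_j$ as in \eqref{Phi}, we associate with this point the configuration given, for $j\in J_i$, by the shapes $\omega_j$ and by
\[
s_j=\theta_i+\frac{\ell_i}{2n_i}(j+w_j),\qquad\la_j=e^{-T}\widehat\la_j,\qquad\widehat\la_j=\gamma_i\sqrt{n/n_i}\;v_j .
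\]
The number $T$ is chosen below. The $\widehat\la_j$ lie between two positive constants, which fixes $C_0$ in \eqref{adm}. Consecutive points are at distance $(1+o(1))/(2n)$. Since $\sum_j\widehat\la_j^2=2n$, formula \eqref{F0} becomes
\[
F_0=e^{-2T}(2nT-n^2G),\qquad G=\sum_i\gamma_i^2\,\Pi_i\,\Phi_i(X_i)+G_1,
\]
where
\[
G_1=\frac1{n^2}\sum_j\widehat\la_j^2\big(\log\widehat\la_j-W(\beta_j)-A(x_j)\big)-\frac1{n^2}\sum_{j\ne l}\widehat\la_j\widehat\la_l\,(S+e_je_lS^*)(x_j,x_l).
\]
The function $G$ does not involve $T$, and we define $T$ by $2T=\mu+nG$. Then
\begin{equation}\label{sep}
F_0=n\mu\,e^{-2T}=n\mu\,e^{-\mu-nG}.
\end{equation}
By \eqref{S1} and Proposition \ref{chain}, $G=4\pi^2n+O(1)$, so that $T=2\pi^2n^2+O(n)$. Thus, for large $n$, all these configurations are interior. The map from $\mathcal K$ to the space of configurations is a local $C^1$ diffeomorphism: $(\theta,w)$ and $(T,\gamma,a)$ are coordinates for the positions and for the sizes, and $\p T/\p\mu=1/2$. Its differential is $\Ot(1)$.

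By \eqref{sep}, we have $F_0\ge c\la^2$. By \eqref{C0} and Proposition \ref{C1}, the function $\Psi=\log(F-\pi N)$ is therefore well defined on $\mathcal K$, and
\begin{equation}\label{Psi}
\Psi=\log(8\pi n)+\log\mu-\mu-nG+O(e^{-n^2})\quad\text{in }C^1(\mathcal K).
\end{equation}

\smallskip\noindent
{\it Step 3.} On the boundary of each factor of $\mathcal K$, the outward derivative of $\Psi$ has a constant strict sign.\\
In each of the four cases below, the main term of \eqref{Psi} has an outward derivative of size at least $c/n$. The error in \eqref{Psi} is thus harmless.

(a) The outward derivative of $\log\mu-\mu$ equals $-1$ at $\mu=1/2$ and $-1/2$ at $\mu=2$.

(b) The function $-nG$ depends on $\omega_j$ only through $\widehat\la_j^2W(\beta_j)/n$. By Lemma \ref{shape}, its outward derivative on $\p Z$ is at most $-c/n$.

(c) By \eqref{S1}, the partial derivatives of $G_1$ with respect to each $\widehat\la_j$ and each $s_j$ are $O(n^{-1}\log n)$. They form a vector of Euclidean norm $O(n^{-1/2}\log n)$. The map $X\mapsto(\widehat\la_j,s_j)_j$ has a bounded differential, by the discrete Poincar\'e inequality $(\sum w_j^2)^{1/2}\le Cn|X|$. Hence $|\na_XG_1|\le Cn^{-1/2}\log n$. When $|X^\pm|=n^{-1/4}$, Proposition \ref{chain} gives
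\[
\pm\langle\na_XG,X^\pm\rangle=\pm\sum_i\gamma_i^2\,\Pi_i\langle\mathcal H_iX_i^\pm,X_i^\pm\rangle+O(n^{-3/4}\log n)\ge cn^{-1/2}.
\]

(d) As a function of $\gamma$, the first sum in $G_1$ is $O(1/n)$ in $C^1$. The second one is a quadratic form whose coefficients are Riemann sums. Uniformly on $\mathcal K$, we have $\widehat\la_j/\gamma_i\to\ell_i^{-1/2}$, and the even and the odd sites each equidistribute on $\Gamma_i$ with density $n$. Thus the contribution of $S^*$ tends to zero. By \eqref{S1}, the pairs at distance less than a small number $t$ contribute $O(t|\log t|)$, so the Riemann sums of $S$ converge too. It follows that
\[
G=4\pi^2n+\langle M\gamma,\gamma\rangle+o(1)\quad\text{in }C^1(\mathcal G),
\]
uniformly in the other variables. By Step 1, the outward derivative of $G$ on $\p\mathcal G$ is at most $-c$.

\smallskip\noindent
{\it Step 4.} Conclusion.\\
By Step 3 and Lemma \ref{waz}, $\Psi$ has a critical point in the interior of $\mathcal K$. The corresponding configuration is a critical point of $F$, and Proposition \ref{red} provides a solution $u$ with $\|u-U\|_{L^\infty}\lesssim\la$. In particular, $u$ and $U$ have the same boundary degrees. The energy estimate follows from \eqref{Psi}.
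\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Dilations preserve the energy, so we may assume that $\ve=1$. The integers $2\sum_in_i+\sum_i|d_i|+2\lfloor n_1/3\rfloor$ tend to infinity with $n$, have bounded increments, and have the parity of $\sum_id_i$. Hence every large $N$ of this parity can be written as
\[
N=2\sum_in_i+\sum_i|d_i|+2r,\qquad r=n_1/3+O(1),
\]
with $n$ comparable to $N$. For $i\ge2$, place double bubbles at $d_i^+$ fixed even sites and $d_i^-$ fixed odd sites of $J_i$, where $d_i^\pm=\max(\pm d_i,0)$. On $J_1$, place them at $r+d_1^+$ even sites and $r+d_1^-$ odd sites, chosen arbitrarily. There are at least $e^{cN}$ such patterns. For each of them, Theorem \ref{pattern} gives a solution in $\mathcal E_d$ with the required energy.

The zeros of this solution lie within distance $C\la$ of the points $x_j$, and those near $x_j$ have total index $e_jk_j\ne0$. Since the $x_j$ are $1/(4n)$ apart, the solution, even up to a constant factor, determines the pattern up to a cyclic shift of $J_1$. We thus obtain at least $e^{cN}/(2n_1)$ distinct solutions, and we conclude by decreasing $c$.
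\end{proof}

\begin{remark}
Our solutions have many vortices of both signs, and are different from those of \cite{bmrs} and \cite{lm}. We do not know whether, in a simply connected domain, a solution of degree one with a single zero exists for every $\ve$.
\end{remark}

\appendix
\section*{Appendix}
\addcontentsline{toc}{section}{Appendix}
\setcounter{section}{1}\setcounter{theorem}{0}\setcounter{equation}{0}

\begin{lemma}\label{kernels}
The kernel $S_1$ defined by \eqref{defS1} satisfies \eqref{S1}. The kernel $S_2$ defined by \eqref{defS2} belongs to $C^{1,1/2}(\po\times\po)$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{Pest}
|\p_x^r(\chi P_x)(y)|+|\p_x^rg_x(y)|\le C|y-x|^{-1-r}.
\end{equation}
The case $r=0$ gives the logarithmic bound for $S_1$. To estimate the derivatives at a given pair $x\ne x'$ of points of $\Gamma_i$, let $t=|x-x'|$. With a partition of unity at scale $t$, split the integral into a part near $x$, a part near $x'$, and the rest. In the last part we differentiate under the integral sign and use \eqref{Pest}. In the coordinate $z$, the function $P_x(y)/|z'(x)|$ is invariant under simultaneous rotations of $x$ and $y$. In the first part, the $x$-derivatives can thus be turned into angular derivatives and moved onto the other factors by integration by parts. Each derivative, in $x$ or in $x'$, then costs a factor $C/t$, and $\int_{|y-x|<t}|y-x|^{-1}t^{-1}\,dy\le C$. The second part is treated symmetrically. This proves \eqref{S1}.

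Since $W^{2,4/3}\subset C^{0,1/2}$, we have $|L^{-1}g|\le C\|g\|_{L^{4/3}}\dist(\cdot,\po)^{1/2}$. Using \eqref{Pest} separately on $\{|y-x|<2|x-x'|\}$ and on its complement, we find
\[
\|g_x-g_{x'}\|_{L^{4/3}}+\int_\O|\p_xg_x-\p_{x'}g_{x'}|\dist(\cdot,\po)^{1/2}\le C|x-x'|^{1/2}.
\]
The same norms of $g_x$ and of $\p_xg_x$ are bounded. Hence $\p_xS_2\in C^{0,1/2}(\po\times\po)$, and we conclude by symmetry.
\end{proof}

The last lemma is a standard consequence of Wa\.zewski's principle; see \cite{conley}.

\begin{lemma}\label{waz}
Let $\mathcal K=\prod_r\mathcal K_r$ be a finite product of nonempty compact smooth manifolds, with or without boundary, and let $\Psi\in C^1(\mathcal K)$. Assume that, for each $r$, the outward normal derivative of $\Psi$ in the factor $\mathcal K_r$ is either positive on the whole face $\p\mathcal K_r\times\prod_{r'\ne r}\mathcal K_{r'}$, or negative on this whole face. Then $\Psi$ has a critical point in the interior of $\mathcal K$.
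\end{lemma}

\begin{proof}
Otherwise, $\na\Psi$ does not vanish on $\mathcal K$. A smooth vector field uniformly close to $-\na\Psi$ is then transverse to all the faces and decreases $\Psi$ at a rate bounded from below. Every trajectory leaves $\mathcal K$ in finite time, through the closed set $\mathcal K_{\rm out}$ formed by the faces where the outward derivative is negative. By transversality, the exit time is continuous. Thus $\mathcal K_{\rm out}$ is a deformation retract of $\mathcal K$, and $H_*(\mathcal K,\mathcal K_{\rm out};\Z/2)=0$. However, by the K\"unneth formula, this homology is a tensor product of factors $H_*(\mathcal K_r;\Z/2)$ or $H_*(\mathcal K_r,\p\mathcal K_r;\Z/2)$, none of which vanishes.
\end{proof}

\end{document}
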